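\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mo}{M^{\circ}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}

\title{A short proof of the Duncan-Nguyen theorem on the $\sigma_k$-Loewner-Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M^n,g_0)$, $n\geq 3$, be a compact Riemannian manifold with boundary. Duncan \& Nguyen proved that the fully nonlinear Loewner-Nirenberg problem for a pair $(f,\Gamma)$ has a maximal locally Lipschitz viscosity solution when $\mu_\Gamma^+>1-\delta$, with $\delta>0$ determined by bounds on the geometry of $M$ and $\partial M$. We give a short proof of this theorem, including the boundary asymptotics and the smoothness and uniqueness statements. We build a subsolution from the distance to $\partial M$, and we show by an inf-convolution that its Perron envelope is Lipschitz. The argument uses no boundary harmonic coordinates, no approximating equations and no continuity method. It also shows that $\delta$ does not depend on the intrinsic geometry of $\partial M$ or on a H\"older bound for its mean curvature.
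\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Loewner \& Nirenberg \cite{LN74} showed that the flat metric on a smooth bounded domain in $\R^n$, $n\geq3$, is conformal to a complete metric of constant negative scalar curvature. Aviles \& McOwen \cite{AM88} proved the same on compact manifolds with boundary. We are concerned with the version of this problem in which the scalar curvature is replaced by a nonlinear function of the eigenvalues of the Schouten tensor
\[
A_g=\frac{1}{n-2}\Big(\Ric_g-\frac{R_g}{2(n-1)}\,g\Big).
\]
The nonlinearity is a pair $(f,\Gamma)$ subject to the usual conditions:
\begin{align}
&\Gamma\subset\R^n \text{ is an open convex symmetric cone with vertex at }0,\label{c1}\\
&\{\lambda:\lambda_i>0\text{ for all }i\}\subseteq\Gamma\subseteq\{\lambda:\lambda_1+\dots+\lambda_n>0\},\label{c2}\\
&f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)\text{ is symmetric, concave and $1$-homogeneous},\label{c3}\\
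&f>0\text{ and }f_{\lambda_i}>0\text{ in }\Gamma,\qquad f=0\text{ on }\partial\Gamma,\qquad f(1,\dots,1)=1.\label{c4}
\end{align}
Throughout, $(M,g_0)$ is a smooth compact connected Riemannian manifold of dimension $n\geq3$ with smooth non-empty boundary. We write $\Mo=M\setminus\partial M$, $d=\dist_{g_0}(\cdot,\partial M)$ and $g_u=u^{-2}g_0$.\medskip

\noindent\textbf{The fully nonlinear Loewner-Nirenberg problem:} \textit{Find $u\in C^0(M)$, positive in $\Mo$, such that $g_u$ is complete and}
\begin{equation}\label{LN}
\begin{cases}
f(\lambda(-g_u^{-1}A_{g_u}))=\frac12,\quad \lambda(-g_u^{-1}A_{g_u})\in\Gamma&\text{in }\Mo,\\
u=0&\text{on }\partial M.
\end{cases}
\end{equation}

Solutions are understood in the viscosity sense, which is recalled at the end of this introduction. A solution $u$ is \textit{maximal} if $g_{\tilde u}\leq g_u$, that is $\tilde u\geq u$, for every continuous viscosity solution $\tilde u$. The known existence results involve the number $\mu_\Gamma^+$ determined by $(-\mu_\Gamma^+,1,\dots,1)\in\partial\Gamma$. In the $\sigma_k$-problem, $f$ is a multiple of $\sigma_k^{1/k}$, $\Gamma$ is the $k$-th G{\aa}rding cone and $\mu_\Gamma^+=\frac{n-k}{k}$.

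\begin{defn}\label{class}
For $R_0,S_0\geq0$ and $i_0,d_0>0$, we write $(M,g_0)\in\mathcal M^n(R_0,i_0,S_0,d_0)$ if
\[
-R_0g_0\leq\Ric_{g_0}\leq R_0g_0,\qquad i_{(M,g_0)}\geq i_0,\qquad i^b_{(M,g_0)}\geq i_0,\qquad |H|\leq S_0,\qquad d\leq d_0.
\]
Here $H$ is the mean curvature of $\partial M$. As in \cite{AKKLT04}, the bound on the injectivity radius $i_{(M,g_0)}$ means that $\exp_p$ is a diffeomorphism on the ball of radius $\min\{i_0,d(p)\}$ for each $p\in\Mo$. The bound on the boundary injectivity radius $i^b_{(M,g_0)}$ means that the normal exponential map is a diffeomorphism from $\partial M\times[0,i_0)$ onto $\{d<i_0\}$.
\end{defn}

We prove the following.

\begin{thm}\label{A}
Let $n\geq3$, $R_0,S_0\geq0$ and $i_0,d_0>0$. There is $\delta=\delta(n,R_0,i_0,S_0,d_0)>0$ with the following property. If $(M,g_0)\in\mathcal M^n(R_0,i_0,S_0,d_0)$, and $(f,\Gamma)$ satisfies \eqref{c1}--\eqref{c4} and $\mu_\Gamma^+>1-\delta$, then:
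\begin{enumerate}
\item[\textup{(a)}] Problem \eqref{LN} has a maximal locally Lipschitz viscosity solution $u$. It satisfies $u/d\to1$ as $d\to0$, and $g_u$ is complete.
\item[\textup{(b)}] If $(1,0,\dots,0)\in\Gamma$, then $u\in C^\infty(\Mo)$, and \eqref{LN} has no other continuous viscosity solution.
\end{enumerate}
\end{thm}

Theorem \ref{A} contains the main theorem of Duncan \& Nguyen \cite[Theorem 1.2]{DN25}, and in particular covers the $\sigma_k$-problem for $k\leq\frac n2$. Their theorem has the same conclusions under additional hypotheses, on which their $\delta$ also depends. These are bounds on the Ricci curvature and injectivity radius of $\partial M$, a $C^{0,\sigma}$ bound on $H$, and a bound on the diameter of $M$ in place of $d\leq d_0$.\medskip

We briefly review the earlier work. For Euclidean domains, Gonz\'alez, Li \& Nguyen \cite{GLN18} solved \eqref{LN} by Perron's method, using the comparison principle of Li, Nguyen \& Wang \cite{LNW18}. For want of such a principle, work on manifolds has gone through smooth solutions of Dirichlet problems. Guan \cite{Guan08} and Gursky, Streets \& Warren \cite{GSW11} treated equations for the Ricci tensor in this way, and Duncan \& Nguyen \cite{DN23} treated the case $\mu_\Gamma^+>1$. Yuan \cite{Yuan} used Morse functions to construct admissible metrics, that is, metrics with $\lambda(-g^{-1}A_g)\in\Gamma$. More recently, Fang \& Gursky \cite{FG26} found topological obstructions to smooth solutions.

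The proof in \cite{DN25} obtains a uniform $\delta$ from a refinement of Yuan's construction and a compactness argument. The latter rests on a variant of the boundary harmonic radius estimate of \cite{AKKLT04}. Regularised Dirichlet problems are then solved by the continuity method, using \cite{AM88}, the gradient estimate of Chu, Li \& Li \cite{CLL23}, a boundary gradient estimate and Guan's Hessian estimates. The solution is reached after two limits, and its asymptotics, maximality and uniqueness come from \cite[Section 4]{DN23}.\medskip

We keep the division of the proof into two steps, but carry out each step differently.

\begin{thm}\label{B}
There is $\delta=\delta(n,R_0,i_0,S_0,d_0)>0$ such that, under the hypotheses of Theorem \ref{A}, there exists a bounded viscosity subsolution on $\Mo$.
\end{thm}

\begin{thm}\label{C}
Let $(f,\Gamma)$ satisfy \eqref{c1}--\eqref{c4}, and suppose there exists a bounded viscosity subsolution on $\Mo$. Then conclusions \textup{(a)} and \textup{(b)} of Theorem \ref{A} hold.
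\end{thm}

\begin{proof}[Proof of Theorem \ref{A}]
Combine Theorems \ref{B} and \ref{C}.
\end{proof}

For Theorem \ref{B}, the point is that a viscosity subsolution may have corners. The Morse function can therefore be replaced by a power of $d$, smoothed separately on small interior balls, and no chart at the boundary is needed. Distance functions were used to build subsolutions in \cite{GSW11}. Our smoothing is harmonic replacement combined with the Bochner formula, as in Cheeger \& Colding \cite{ChC96}, and the patching is in the manner of Richberg \cite{Ric68}. The final computation, with a double exponential, is that of Yuan \cite{Yuan} as sharpened in \cite[Lemma 2.1]{DN25}. We include it in full.

For Theorem \ref{C}, we return to Perron's method in the form due to Ishii \cite{Ish87}. We show that each competitor can be replaced by a better one with a uniform Lipschitz bound (Proposition \ref{conv}). The envelope is then continuous, so no comparison principle between viscosity solutions is required. The idea of proving continuity of an envelope by translating competitors goes back to Walsh \cite{Wal68}. Related perturbations of subsolutions appear in \cite{LNW18}, and the use of parallel variations in viscosity arguments is familiar from \cite{AFS08}.

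No result of \cite{DN23,DN25} is used. Besides linear elliptic theory and elementary facts on viscosity solutions, we quote two classical results. Anderson's interior harmonic radius bound (Theorem \ref{And}) serves only to make $\delta$ uniform. Interior regularity for convex uniformly elliptic equations (Theorem \ref{EK}) is used only for (b).\medskip

Theorem \ref{B} is proved in Section \ref{s2} and Theorem \ref{C} in Section \ref{s3}. The two sections are independent.\medskip

\noindent\textbf{Notation and conventions.} We use the background metric $g$ to identify symmetric $2$-tensors with endomorphisms. For a positive $C^2$ function $\phi$, set
\begin{equation}\label{W}
W_g[\phi]=-(\phi^{-2}g)^{-1}A_{\phi^{-2}g}=\tfrac12|\nabla\phi|^2I-\phi\nabla^2\phi-\phi^2A_g,\qquad W=W_{g_0}.
\end{equation}
Thus $W[t\phi]=t^2W[\phi]$ for constants $t>0$. Let
\[
\K=\{X\text{ symmetric}:\ \lambda(X)\in\Gamma,\ f(\lambda(X))\geq\tfrac12\}.
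\]
The function $X\mapsto f(\lambda(X))$ is smooth and concave on the convex cone $\{\lambda(X)\in\Gamma\}$ (see \cite{CNS85}), and by homogeneity it is superadditive. Averaging over permutations gives $f(\lambda)\leq\frac1n\sum\lambda_i$. Hence $\K$ is closed and convex, its interior is the subset where $f>\frac12$, and
\begin{align}
&\tfrac12I\in\K,\qquad \tr X\geq\tfrac n2\quad\text{for all }X\in\K,\label{K1}\\
&tX+Y\in\K\quad\text{if }X\in\K,\ t\geq1\text{ and }\lambda(Y)\in\overline\Gamma\ \text{ (for instance, if }Y\geq0).\label{K2}
\end{align}

A positive function $u\in C^0(\Mo)$ is a (viscosity) \textit{subsolution} if $W[\phi](x)\in\K$ whenever a $C^2$ function $\phi$ touches $u$ from below at $x$. It is a \textit{supersolution} if $W[\phi](x)\notin\inte\K$ whenever $\phi$ touches $u$ from above at $x$, and a \textit{solution} if it is both. This is the definition in \cite{DN23}. The prefixes refer to the metric $g_u$, which decreases as $u$ increases. By \eqref{K2}, a positive $C^2$ function with $W[u]\in\K$ is a subsolution. Being a subsolution is a local property. It is preserved by finite minima and, since $\K$ is closed, by positive locally uniform limits (see \cite{CIL92}).

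\section{Proof of Theorem \ref{B}: a subsolution when $\mu_\Gamma^+>1-\delta$}\label{s2}

In this section $(M,g_0)\in\mathcal M^n(R_0,i_0,S_0,d_0)$. A positive constant is called \textit{uniform} if it depends only on $n,R_0,i_0,S_0,d_0$, and $C$ denotes various uniform constants.

\subsection{Tools concerning Ricci curvature bounds}

We write $B_t$ for the Euclidean ball of radius $t$ about the origin. The following is Anderson's lower bound for the $C^{1,1/2}$ harmonic radius \cite{And90} (see \cite{HH97} for the local form), with the chart dilated to unit size.

\begin{thm}\label{And}
Given $n$, $R\geq0$ and $\iota>0$, there is $\kappa_0>0$ with the following property. Let $p$ be a point of a smooth Riemannian $n$-manifold $(Z,g)$ without boundary. Suppose that the closed ball of radius $\frac12$ about $p$ is compact, and that on this ball $-Rg\leq\Ric_g\leq Rg$ and the injectivity radius is at least $\iota$. Then for each $\kappa\in(0,\kappa_0]$ there is a smooth chart identifying a neighbourhood of $p$ with $\overline B_1$, and $p$ with $0$, in which $\bar g=\kappa^{-2}g$ satisfies
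\begin{equation}\label{chart}
\tfrac12(\delta_{ij})\leq(\bar g_{ij})\leq2(\delta_{ij}),\qquad\|\bar g_{ij}\|_{C^{1,1/2}(\overline B_1)}\leq C(n).
\end{equation}
\end{thm}

We also need a form of Laplacian comparison.

\begin{lem}\label{lap}
For each $p\in\Mo$ there is a smooth function $b$ on the geodesic ball of radius $\min\{d(p)/2,\,i_0/16\}$ about $p$ such that
\[
b\geq d,\qquad b(p)=d(p),\qquad|\nabla b|=1,\qquad|\Delta b|\leq C.
\]
\end{lem}

\begin{proof}
If $b$ is smooth and $|\nabla b|=1$, then along the gradient lines of $b$ the function $y=\Delta b$ satisfies the Riccati inequality
\[
y'\leq R_0-\frac{y^2}{n-1}.
\]
Since $y$ cannot blow up, we have $y(t)\leq C(n,R_0,\ell)$ if $y$ is defined on $(t-\ell,t]$, and $y(t)\geq-C(n,R_0,\ell)$ if $y$ is defined on $[t,t+\ell)$.

If $d(p)\leq i_0/2$, take $b=d$. On our ball $d<3i_0/4$, and the gradient lines continue throughout $\{d<i_0\}$, so $\Delta b\geq-C$. The upper bound follows from $y'\leq R_0$ and the bound $y\leq(n-1)S_0$ on $\partial M$.

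If $d(p)>i_0/2$, let $q$ be the point at distance $i_0/8$ from $p$ on a shortest path to $\partial M$, and take $b=d(q)+\dist(q,\cdot)$. Then $b\geq d$, with equality at $p$. The function $b$ is smooth where $0<\dist(q,\cdot)<3i_0/8$, while $i_0/16<\dist(q,\cdot)<3i_0/16$ on our ball. So both bounds on $y$ apply with $\ell=i_0/16$.
\end{proof}

\subsection{A key lemma: local smoothing of the distance function}

Fix $\theta=\frac1{2n+2}$.

\begin{lem}\label{key}
There is a uniform $\Lambda\geq1$ with the following property. Each $p\in\Mo$ has a compact neighbourhood $D_p$, lying within distance $d(p)/2$ of $p$, and a function $s_p\in C^\infty(D_p)$ such that
\begin{equation}\label{cross}
s_p(p)<d(p)^\theta,\qquad s_p>d^\theta\quad\text{on }\partial D_p,
\end{equation}
and, on $D_p$,
\begin{equation}\label{sbounds}
0<s_p\leq\Lambda,\qquad|\nabla s_p|^2\geq\Lambda^{-1},\qquad\nabla^2s_p\leq\Lambda|\nabla s_p|^2I,\qquad A_{g_0}\leq\Lambda|\nabla s_p|^2I.
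\end{equation}
\end{lem}

\begin{proof}
Let $r=\kappa\,d(p)\leq\kappa d_0$, where $\kappa$ is a small uniform constant. Until we fix $\kappa$, the other constants do not depend on it. Apply Theorem \ref{And} to $(\Mo,d(p)^{-2}g_0)$, with $R=R_0d_0^2$ and $\iota=\min\{i_0/d_0,\frac12\}$. We obtain a chart $\overline B_1$ about $p$ in which $\bar g=r^{-2}g_0$ satisfies \eqref{chart}. The chart lies within distance $2r$ of $p$, so for small $\kappa$ it is contained in the ball of Lemma \ref{lap}.\medskip

\noindent\textbf{Step 1: harmonic replacement.} In this step the background metric is $\bar g$. The function $\beta=(b-d(p))/r$ satisfies $\beta(0)=0$, $|\nabla\beta|=1$ and $|\Delta\beta|\leq Cr$. Let $\eta$ be the harmonic function in $B_1$ equal to $\beta$ on $\partial B_1$. By \eqref{chart}, the linear estimates in \cite[Theorems 3.7 and 8.33, Corollary 6.3]{GT} give a uniform $C_1$ with
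\begin{equation}\label{lin}
\|\eta-\beta\|_{C^1(\overline B_1)}\leq C_1r,\qquad\|\nabla^2\eta\|_{C^{0,1/2}(B_{3/4})}\leq C_1.
\end{equation}
In particular $\big||\nabla\eta|^2-1\big|\leq Cr$. Fix a non-negative $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{3/4}$. Since $\Ric\geq-R_0r^2\bar g$, the Bochner formula gives
\[
\int\chi|\nabla^2\eta|^2=\frac12\int\big(|\nabla\eta|^2-1\big)\Delta\chi-\int\chi\Ric(\nabla\eta,\nabla\eta)\leq Cr.
\]
For $x\in\overline B_{1/2}$, compare $|\nabla^2\eta|(x)$ with its average over the coordinate ball of radius $t=r^{2\theta}\leq\frac14$ about $x$. By \eqref{lin} and the last inequality,
\begin{equation}\label{hess}
|\nabla^2\eta|(x)\leq C\big(t^{1/2}+t^{-n/2}r^{1/2}\big)=2Cr^\theta.
\end{equation}

\noindent\textbf{Step 2: definition of $s_p$.} On $D_p=\overline B_{1/2}$ set
\[
h=d(p)+r\eta+2C_1r^2\big(8|x|^2-1\big).
\]
By \eqref{lin}, $d(p)+r\eta$ differs from $b$ by at most $C_1r^2$. Hence $h(p)<b(p)=d(p)$, and $h>b\geq d$ on $\partial D_p$. Returning to the metric $g_0$, we see from \eqref{lin} and \eqref{hess} that
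\[
|h-d(p)|\leq Cr,\qquad\big||\nabla h|-1\big|\leq Cr,\qquad|\nabla^2h|\leq Cr^{\theta-1}.
\]
Now fix $\kappa$ so small that $\frac12d(p)\leq h\leq2d(p)$ and $|\nabla h|\geq\frac12$. Then $|\nabla^2h|\leq Ch^{\theta-1}$.

The function $s_p=h^\theta$ satisfies \eqref{cross}, $0<s_p\leq(2d_0)^\theta$ and
\[
|\nabla s_p|\geq\tfrac\theta2h^{\theta-1}\geq\tfrac\theta2(2d_0)^{\theta-1},\qquad
\nabla^2s_p\leq\theta h^{\theta-1}\nabla^2h\leq Ch^{2\theta-2}I\leq C|\nabla s_p|^2I.
\]
Since $A_{g_0}\leq CI$ by the Ricci bounds, \eqref{sbounds} follows.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

\begin{proof}[Proof of Theorem \ref{B}]
Let $N=8\Lambda$ and $\delta=e^{-N\Lambda}$, and suppose $\mu_\Gamma^+>1-\delta$. Consider the increasing function
\[
\Phi(s)=\exp\big(-e^{N(\Lambda-s)}\big).
\]
We first show that a fixed multiple of $\phi=\Phi(s_p)$ is a subsolution in the interior of $D_p$. Write $\phi=e^{-w}$, where $w=e^{N(\Lambda-s_p)}\in[1,\delta^{-1}]$, and let $\Pi$ be the orthogonal projection onto $\nabla s_p$. By \eqref{W} and \eqref{sbounds},
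\begin{align*}
\phi^{-2}W[\phi]&=N^2w|\nabla s_p|^2\Big(\frac w2I-(w-1)\Pi\Big)-Nw\nabla^2s_p-A_{g_0}\\
&\geq N^2w|\nabla s_p|^2\Big(\frac{2w-1}4I-(w-1)\Pi\Big)\\
&\geq N^2w|\nabla s_p|^2\,\frac{2w-1}4\,\big(I-(2-\delta)\Pi\big).
\end{align*}
In the last line we used $\frac{4(w-1)}{2w-1}=2-\frac2{2w-1}\leq2-\delta$. The eigenvalues of $I-(2-\delta)\Pi$ are $(\delta-1,1,\dots,1)$, and this vector lies in $\Gamma$ because $\mu_\Gamma^+>1-\delta$. Both $\phi$ and the scalar factor in the last line have uniform positive lower bounds. By \eqref{K2}, there is therefore $T>0$, independent of $p$, such that $W[T\Phi(s_p)]\in\K$ on $D_p$.

It remains to patch these functions together. By \eqref{cross}, the open set $\{x\in\inte D_p:s_p(x)<d(x)^\theta\}$ contains $p$. For each $j\in\mathbb Z$, cover the compact shell $\{2^{-j-1}\leq d\leq2^{-j}\}$ by finitely many of these sets, with $p$ in the shell. Let $P$ be the set of all points so chosen. Since $\frac12d(p)\leq d\leq\frac32d(p)$ on $D_p$, the family $\{D_p\}_{p\in P}$ is locally finite in $\Mo$. Define
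\[
s(x)=\min\{s_p(x):p\in P,\ x\in D_p\},\qquad x\in\Mo.
\]
Then $s<d^\theta$. If $x\in\partial D_p$, then $s_p>d^\theta$ near $x$, so $s_p$ does not contribute to the minimum there. Near any point $x$, the function $s$ is thus the minimum of the finitely many $s_p$ with $p\in P$ and $x\in\inte D_p$. Hence $u_0=T\Phi(s)$ is continuous and is locally a finite minimum of subsolutions. It is therefore a subsolution, and $0<u_0\leq T$.
\end{proof}

\section{Proof of Theorem \ref{C}: solutions from subsolutions}\label{s3}

From now on, constants may depend on $(M,g_0)$. By composing $d$ with a suitable smooth concave function, we fix $\rho\in C^\infty(M)$ with $\rho>0$ in $\Mo$, $\rho=d$ near $\partial M$ and $|\nabla\rho|\leq1$.

\subsection{$C^0$ estimates}

Two explicit barriers give both the $C^0$ bounds and the asymptotics.

\begin{lem}\label{bar}
There is $\rho_0>0$ such that the following hold for all sufficiently large $N$.
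\begin{enumerate}
\item[\textup{(i)}] Every subsolution $u$ satisfies $u\geq\rho/(1+N\rho)$ in $\Mo$.
\item[\textup{(ii)}] For $0\leq\ep\leq\rho_0$, the function $\psi_\ep=(\rho+\ep)+N(\rho+\ep)^{3/2}$ satisfies $W[\psi_\ep]\in\K$ on $\{0<\rho<\rho_0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $t=\rho\pm\ep$ and $\Psi=\Psi(t)>0$, then \eqref{W} reads
\begin{equation}\label{rad}
W[\Psi]=\tfrac12(\Psi')^2|\nabla\rho|^2I-\Psi\Psi''\,\nabla\rho\otimes\nabla\rho-\Psi\Psi'\nabla^2\rho-\Psi^2A_{g_0}.
\end{equation}

(i) Take $N\geq1$ larger than $\max|\Delta\rho|$ and $\max|\tr A_{g_0}|$. For small $\ep>0$, put $t=\rho-\ep$, $z=Nt$ and $\Psi=t/(1+z)$. On $\{\rho>\ep\}$, \eqref{rad} gives
\[
(1+z)^4\tr W[\Psi]\leq\tfrac n2+2z+z(1+z)+z^2(1+z)^2\leq\tfrac n2(1+z)^4.
\]
Let $c>0$ be the maximum of $\Psi/u$ on the compact set $\{\rho\geq\ep\}$. Then $\Psi/c$ touches $u$ from below at a point of $\{\rho>\ep\}$. At this point \eqref{K1} gives $\frac n2\leq c^{-2}\tr W[\Psi]\leq c^{-2}\frac n2$, so $c\leq1$. Thus $u\geq\Psi$, and we let $\ep\to0$.

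(ii) Take $\rho_0\leq\frac12$ so small that $|\nabla\rho|=1$ on $\{\rho<\rho_0\}$. Put $t=\rho+\ep\leq2\rho_0$, $z=N\sqrt t$ and $\Psi=t(1+z)$. Then $\Psi''>0$ and
\[
\tfrac12(\Psi')^2-\Psi\Psi''=\tfrac12\big(1+\tfrac32z\big)^2-\tfrac34z(1+z)\geq\tfrac12+\tfrac38z^2.
\]
The last two terms of \eqref{rad} have total norm at most $Ct(1+z^2)=C(N^{-2}+t)z^2$, where $C$ is independent of $N$, $\rho_0$ and $\ep$. For $\rho_0$ small and $N$ large we obtain $W[\Psi]\geq\frac12I$, so $W[\Psi]\in\K$.
\end{proof}

\subsection{Lipschitz estimates}

We pass to the complete metric $\hat g=\rho^{-2}g_0$ on $\Mo$, which removes the need for cutoff functions and boundary estimates. Since $W_{\hat g}[\phi]=W[\rho\phi]$, the function $\rho v$ is a subsolution exactly when $v$ is a subsolution for the background metric $\hat g$.

By the conformal transformation laws, the covariant tensors $\rho^4\operatorname{Riem}_{\hat g}$ and $\rho^2A_{\hat g}$ extend smoothly to $M$, as does $\rho(\nabla_{\hat g}-\nabla_{g_0})$. Hence so does $\rho^3\nabla_{\hat g}A_{\hat g}$. The $\hat g$-norm of a covariant $k$-tensor is $\rho^k$ times its $g_0$-norm, so there is $C_0>0$ with
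\begin{equation}\label{bg}
|\mathrm{sec}_{\hat g}|+|A_{\hat g}|_{\hat g}+|\nabla_{\hat g}A_{\hat g}|_{\hat g}\leq C_0\quad\text{on }\Mo.
\end{equation}

\begin{prop}\label{conv}
For each $m>0$ there is $L=L(m,C_0)\geq1$ with the following property. If $\rho v$ is a subsolution and $2m\leq v\leq m^{-1}$, and if
\[
\tilde v(x)=m+\min_{y\in\Mo}\,(v(y)-m)\,e^{L\dist_{\hat g}(x,y)},
\]
then $\rho\tilde v$ is a subsolution, $2m\leq\tilde v\leq v$, and $\log(\tilde v-m)$ is $L$-Lipschitz with respect to $\hat g$.
\end{prop}

The shift by $m$ produces the positive gradient term in \eqref{gain} below, which absorbs all the curvature errors.

\begin{proof}
All geometric quantities in this proof refer to $\hat g$, and $A=A_{\hat g}$. The minimum is attained because $\hat g$ is complete and $v-m\geq m$. The last two assertions are immediate from the definition.

Let $\phi$ touch $\tilde v$ from below at $x$. We must show that $W_{\hat g}[\phi](x)\in\K$. Let $y$ attain the minimum defining $\tilde v(x)$. If $y=x$, then $\phi$ touches $v$ from below at $x$ and we are done. Otherwise, put
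\[
\ell=\dist(x,y)>0,\qquad a=e^{L\ell}=\frac{\tilde v(x)-m}{v(y)-m}\in(1,m^{-2}].
\]
Let $\gamma:[0,\ell]\to\Mo$ be a minimising unit speed geodesic from $x$ to $y$, and identify the tangent spaces along $\gamma$ by parallel transport. We have
\[
\phi(\gamma(t))-m\leq(v(y)-m)e^{L(\ell-t)}=(\phi(x)-m)e^{-Lt},
\]
with equality at $t=0$. Therefore
\begin{equation}\label{big}
|\nabla\phi(x)|\geq L(\phi(x)-m)\geq Lm.
\end{equation}

Next we move the test function to $y$. The length of the curve $t\mapsto\exp_{\gamma(t)}\xi$ is a smooth function of $\xi$ near $0$. At $\xi=0$ its first variation vanishes, and its second variation in the direction $\xi$ is $-\int_0^\ell\langle R(\xi,\gamma')\gamma',\xi\rangle\,dt\leq C_0\ell|\xi|^2$. So for small $\xi$,
\[
\dist(\exp_x\xi,\exp_y\xi)\leq\ell\,(1+C_0|\xi|^2).
\]
By the definition of $\tilde v$, the $C^2$ function $\psi$ defined near $y$ by
\[
\psi(\exp_y\xi)-m=\big(\phi(\exp_x\xi)-m\big)\,e^{-L\ell(1+C_0|\xi|^2)}
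\]
therefore touches $v$ from below at $y$. Hence $W_{\hat g}[\psi](y)\in\K$.

From here on, $\phi$ and its derivatives are evaluated at $x$, and $\psi$ and its derivatives at $y$. Differentiating at $\xi=0$ gives
\[
a\psi=\phi+m(a-1),\qquad a\nabla\psi=\nabla\phi,\qquad a\nabla^2\psi=\nabla^2\phi-2C_0L\ell(\phi-m)I.
\]
Substituting into \eqref{W}, we obtain
\begin{equation}\label{gain}
\begin{split}
W_{\hat g}[\phi]-\frac{a\phi}{\psi}W_{\hat g}[\psi]
={}&\frac{m(a-1)}{2a\psi}|\nabla\phi|^2I-2C_0L\ell\,\phi(\phi-m)I\\
&+\phi^2\big(A(y)-A(x)\big)+m(a-1)\phi A(y).
\end{split}
\end{equation}
By \eqref{big} and $a\psi\leq m^{-3}$, the first term on the right is at least $\frac12m^6L^2(a-1)I$. By \eqref{bg} and $\ell\leq L\ell\leq a-1$, the other three terms have total norm at most $C(m,C_0)(a-1)$. So the right-hand side is non-negative once $L=L(m,C_0)$ is large. Since $a\phi/\psi\geq1$, \eqref{K2} gives $W_{\hat g}[\phi]\in\K$.
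\end{proof}

\subsection{Proof of Theorem \ref{C}: existence, maximality and asymptotics}

\begin{proof}[Proof of \textup{(a)}]
Let $u_0$ be a bounded subsolution. Let $\mathcal S$ be the set of all subsolutions on $\Mo$, and define
\[
u(x)=\inf_{w\in\mathcal S}w(x).
\]
Fix $N$ as in Lemma \ref{bar} with $N\rho_0^{3/2}>\sup u_0$. Then $\psi_0>u_0$ on $\{\rho\geq\rho_0\}$, so $u_1=\min\{u_0,\psi_0\}$ belongs to $\mathcal S$. Together with Lemma \ref{bar}(i), this gives
\begin{equation}\label{asy}
\frac{\rho}{1+N\rho}\leq u\leq u_1\leq\rho+N\rho^{3/2}.
\end{equation}
In particular $u>0$ in $\Mo$, and $u/d\to1$ as $d\to0$. We set $u=0$ on $\partial M$.\medskip

\noindent\textit{The function $u$ is locally Lipschitz.} By \eqref{asy}, there is $m>0$ such that $v=\min\{w,u_1\}/\rho$ satisfies $2m\leq v\leq m^{-1}$ for every $w\in\mathcal S$. Proposition \ref{conv} gives $\rho\tilde v\in\mathcal S$ with $\rho\tilde v\leq w$. Thus $u/\rho$ is the infimum of the functions $\tilde v$ obtained in this way, and $\log(u/\rho-m)$ is $L$-Lipschitz with respect to $\hat g$.\medskip

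\noindent\textit{The function $u$ is a subsolution.} Let $E\subset\Mo$ be compact and $\ep>0$. As $u$ is continuous, the sets $\{w<u+\ep\}$, $w\in\mathcal S$, form an open cover of $E$. The minimum over a finite subcover is a member of $\mathcal S$ lying between $u$ and $u+\ep$ on $E$. So $u$ is a locally uniform limit of subsolutions, and $u\in\mathcal S$.\medskip

\noindent\textit{The function $u$ is a supersolution.} Suppose that $\phi$ touches $u$ from above at $x$ and $W[\phi](x)\in\inte\K$. For small $\ep,r>0$, the function
\[
\tilde\phi=\phi+\ep\big(\dist_{g_0}(x,\cdot)^2-\tfrac12r^2\big)
\]
is positive and satisfies $W[\tilde\phi]\in\K$ on the closed ball of radius $r$ about $x$. It exceeds $u$ near the boundary of this ball. Replacing $u$ by $\min\{u,\tilde\phi\}$ in the ball gives a member of $\mathcal S$ which is smaller than $u$ at $x$, a contradiction.\medskip

Thus $u$ solves \eqref{LN}. It is maximal because every continuous viscosity solution belongs to $\mathcal S$. Finally, $g_u$ is complete because it is uniformly equivalent to $\hat g$, by \eqref{asy}.
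\end{proof}

\subsection{Proof of Theorem \ref{C}: smoothness and uniqueness}

When $(1,0,\dots,0)\in\Gamma$, the equation can be rewritten in a uniformly elliptic form. The following standard result then applies directly to $u$. We write $\|X\|$ for the operator norm of a symmetric matrix $X$.

\begin{thm}\label{EK}
Let $F(X,p,x)$ be defined for symmetric matrices $X$, vectors $p\in\R^n$ and points $x\in B_1$. Suppose that $F$ is convex in $X$ and that, for some $C>0$,
\begin{gather*}
C^{-1}\|Y\|\leq F(X+Y,p,x)-F(X,p,x)\leq C\|Y\|\quad\text{for all }Y\geq0,\\
|F(X,p,x)-F(X,q,y)|\leq C|p-q|+C(1+\|X\|)|x-y|.
\end{gather*}
Then every continuous viscosity solution of $F(D^2u,Du,x)=0$ in $B_1$ belongs to $C^{2,\alpha}_{\mathrm{loc}}(B_1)$ for some $\alpha>0$.
\end{thm}

Here $C^{1,\alpha}$ regularity is given by \cite{Sw97}. One may then regard $Du$ as a H\"older continuous coefficient and apply the Evans-Krylov theorem and Caffarelli's perturbation theorem \cite[Theorems 6.6 and 8.1]{CC95}.

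\begin{proof}[Proof of \textup{(b)}]
\textit{Smoothness.} For a symmetric matrix $X$, define
\[
G(X)=\max\{t\in\R:X-tI\in\K\}.
\]
By \eqref{K1} and \eqref{K2}, $G$ is finite and monotone, with $\K=\{G\geq0\}$ and $\inte\K=\{G>0\}$. Since $G(X+tI)=G(X)+t$, it is $1$-Lipschitz. It is concave because $\K$ is convex. It is smooth by the implicit function theorem, because $f(\lambda(X-G(X)I))=\frac12$ and $\sum_if_{\lambda_i}>0$.

As $\Gamma$ is open, there is $c>0$ with $(1-c,-c,\dots,-c)\in\Gamma$. For $Y\geq0$ we then have $\lambda(Y-c\|Y\|I)\in\overline\Gamma$, and \eqref{K2} gives
\begin{equation}\label{ue}
c\|Y\|\leq G(X+Y)-G(X)\leq\|Y\|.
\end{equation}

Take a coordinate ball with closure in $\Mo$. Let $g_{ij}$, $\Gamma_{ij}^k$ and $A_{ij}$ be the components of $g_0$, its connection and its Schouten tensor, and let $E=(g_{ij})^{-1/2}$. By part (a), $u$ is a viscosity solution of $F(D^2u,Du,x)=0$, where
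\[
F(X,p,x)=-G\Big(\tfrac12|Ep|^2I-E\big[u(x)(X_{ij}-\Gamma_{ij}^kp_k)+u(x)^2A_{ij}\big]E\Big)
\]
and $u(x)$ is regarded as a given positive Lipschitz coefficient. At a point of contact, the gradient of a test function is bounded by the Lipschitz constant of $u$. We may therefore replace $p$ in this formula by its projection onto a large closed ball. By \eqref{ue}, the resulting operator satisfies the hypotheses of Theorem \ref{EK}. So $u$ is a $C^{2,\alpha}_{\mathrm{loc}}$ solution of the smooth elliptic equation $G(W[u])=0$, and $u\in C^\infty(\Mo)$ by Schauder theory \cite[Lemma 17.16]{GT}.\medskip

\noindent\textit{Uniqueness.} Let $\tilde u\in C^0(M)$ be a viscosity solution of \eqref{LN}. We know that $\tilde u\geq u$. For the reverse inequality we use the following observation twice:
\begin{quote}
if $\psi>0$ is $C^2$ and $W[\psi]\in\K$ in an open subset of $\Mo$, then $\tilde u/\psi$ has no local maximum with value $t>1$ in that set.
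\end{quote}
Indeed, $t\psi$ would touch $\tilde u$ from above, while $W[t\psi]=t^2W[\psi]\in\inte\K$.

Take $N$ as in Lemma \ref{bar} with $N\rho_0^{3/2}>\max\tilde u$, and let $0<\ep\leq\rho_0$. The function $\tilde u/\psi_\ep$ is continuous on $M$, vanishes on $\partial M$ and is less than $1$ on $\{\rho\geq\rho_0\}$. The observation gives $\tilde u\leq\psi_\ep$, and letting $\ep\to0$ we obtain $\tilde u\leq\rho+N\rho^{3/2}$. By \eqref{asy}, $\tilde u/u\to1$ at $\partial M$. Since $u$ is smooth, the observation applies with $\psi=u$ and gives $\tilde u\leq u$. This completes the proof of Theorem \ref{C}.
\end{proof}

\end{document}
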